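\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\M}{\mathscr{M}}
\newcommand{\hM}{\widehat{\mathscr{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ev}{\mathrm{ev}}

\title{Patching over Non-Compact Berkovich Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14G12, 11E08}

\begin{document}

\begin{abstract}
We prove a local-global principle over the field of meromorphic functions on an arbitrary connected normal Berkovich curve. It was known for compact curves, by work of Harbater, Hartmann and Krashen and of Mehmeti. The principle applies to strongly transitive actions of retract rational groups and to all twisted flag varieties, and it comes with approximation at infinitely many points. For all reductive groups, and for separably rationally connected varieties, we show that the only obstruction is the matching of local $R$-equivalence classes. As an application, the field of meromorphic functions on a $p$-adic analytic curve has $u$-invariant $8$.
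\end{abstract}

\maketitle

\section*{Introduction}

Field patching goes back to Harbater and Hartmann \cite{HH}. With Krashen \cite{HHK}, they derived from it a local-global principle over function fields of curves over complete discretely valued fields. Mehmeti \cite{Meh} carried the method to Berkovich curves over any complete ultrametric field $k$. Her principle \cite[Theorems 3.9 and 3.11, Corollary 3.18]{Meh} concerns rational groups over the field $\M(C)$ of meromorphic functions on a \emph{compact} curve $C$. The curve is either projective, or affinoid with $\sqrt{|k^\times|}\neq\mathbb{R}_{>0}$.

More is known for projective curves over discretely valued fields. Krashen \cite{Kra} treated retract rational groups. Gille and Parimala \cite{GP1} treated twisted flag varieties of all reductive groups. For constant reductive groups, the obstruction was described through $R$-equivalence in \cite{CHHKPS}. All these results patch over a finite cover. We know of no such principle for non-compact curves, for example the affine line, an open disc, or Drinfeld's half-plane.

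In this paper we remove the compactness hypothesis. This is not a formal passage to the limit: a smooth variety can have a point over $\M(A)$ for every affinoid domain $A\subseteq C$ and none over $\M(C)$ (Example \ref{example}). We use the following terminology.

\begin{defn*}[\cite{HHK}]
An action of a linear algebraic $F$-group $G$ on an $F$-variety $X$ is \emph{strongly transitive} if $G(E)$ has at most one orbit on $X(E)$ for every field extension $E/F$.
\end{defn*}

For $x\in C$, let $\M_x$ be the field of germs of meromorphic functions at $x$, and $\hM_x$ its completion. Our main result is:

\begin{thm*}[Theorem \ref{main}]
Let $k$ be a complete non-trivially valued ultrametric field, and $C$ a connected normal $k$-analytic curve, compact or not. Let $X$ be a variety over $F=\M(C)$. Suppose that a retract rational connected linear algebraic group acts strongly transitively on $X$, or that $X$ is a twisted flag variety of a connected reductive group. Then
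\[
X(F)\neq\emptyset\iff X(\M_x)\neq\emptyset\ \text{ for all } x\in C\iff X(\hM_x)\neq\emptyset\ \text{ for all } x\in C .
\]
If these conditions hold, then $X(F)$ meets $\prod_{x\in S}\cN_x$ for every closed discrete subset $S\subseteq C$, finite or not, and all non-empty open sets $\cN_x\subseteq X(\hM_x)$.
\end{thm*}

The fields $\hM_x$ are completions of $F$ (Corollary \ref{approx}). For compact curves the theorem contains the principles of \cite{Meh}. It removes from them the condition on $\sqrt{|k^\times|}$, and the condition that $F$ be perfect or $X$ smooth.

Some hypothesis on the group is needed, by the counterexamples of \cite{CHHKPS} and the comparison in \cite[Section 4]{Meh}. We determine the exact obstruction for all reductive groups, and for all connected linear groups in characteristic zero. The method also works when there is no group at all.

\begin{thm*}[Theorem \ref{criterion}]
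Let $C$ and $F$ be as above.
\begin{enumerate}
\item Let a separably unirational connected linear algebraic group $G$ act strongly transitively on $X$. Then $X(F)\ne\emptyset$ if and only if there are an open cover $(U_i)$ of $C$ and points $s_i\in X(\M(U_i))$ that differ by an $R$-trivial element of $G(\M_z)$ at each non-rigid point $z\in U_i\cap U_j$.
\item Let $X$ be smooth, projective and separably rationally connected. Then $X(F)\neq\emptyset$ if and only if there are such local points $s_i$ that are $R$-equivalent in $X(\M_z)$ at each non-rigid point $z\in U_i\cap U_j$.
\end{enumerate}
\end{thm*}

Recall that the $u$-invariant of a field is the supremum of the dimensions of its anisotropic quadratic forms.

\begin{cor*}[Corollaries \ref{uinv} and \ref{padic}]
If $\operatorname{char}k\neq2$, then $u(\M(C))\leqslant\sup_E u(E)$, where $E$ runs over the function fields in one variable over $k$. If $k$ is a finite extension of $\mathbb{Q}_p$, for any prime $p$, then $u(\M(C))=8$, and the index of a central simple $\M(C)$-algebra divides the square of its period.
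\end{cor*}

Our statements use all points of $C$. For projective curves over discretely valued fields, one would like to use only the discrete valuations; see \cite{Meh2}. This is achieved for reductive groups in \cite{GP1,GP2}, under conditions on the residue characteristic. We do not remove those conditions.

The first section sets up a topology on the field of meromorphic functions of an affinoid domain, in which small perturbations create no new poles. In the second, we patch two local points of a smooth variety that are joined by a freely moving rational curve. A cutoff function moves along this curve from one point to the other, and the remaining error is removed by successive approximation, as in \cite[Theorem 2.5]{HHK} and \cite[Section 1]{Meh}. The patched point is as close as we wish to the original ones. This allows us, in the third section, to patch infinitely often and pass to the limit. The plan of gluing families of sections along an exhaustion is borrowed from complex Oka theory \cite{For}, and the use of free rational curves from Koll\'ar \cite{Kol}; related approximation questions over real and complex curves are studied in \cite{BW}. The fourth section contains the local-global principles, and the fifth the applications.

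\medskip
\noindent\textbf{Conventions.} The field $k$ is complete, ultrametric and non-trivially valued. We fix $\pi\in k$ with $0<|\pi|<1$. A curve is a separated Berkovich $k$-analytic space of pure dimension one. It may have a boundary and need not be strict. Throughout, $C$ is a connected normal curve and $F=\M(C)$. We exclude the case where $C$ is a single point, in which the local-global principles are tautologies. The symbols $\partial$ and $\Int$ denote the topological boundary and interior in $C$. A variety is a separated scheme of finite type over a field, and linear algebraic groups are smooth.

\section{Sections over Affinoid Domains}

We use the following standard facts.

\begin{enumerate}
\item[(C1)] Every point of $C$ has a basis of connected affinoid neighborhoods. The space $C$ is paracompact, hence a countable union of compact sets \cite[\S3.3 and Th\'eor\`eme 4.5.10]{Duc}.
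\item[(C2)] A compact analytic domain $A\neq C$ is affinoid \cite[Th\'eor\`eme 6.1.3]{Duc}. The set $\partial A$ lies in the Shilov boundary of $A$, so it is finite and contains no rigid point (\cite[Corollary 2.5.13]{Ber}, \cite[Lemma 2.4]{Meh}).
\item[(C3)] If $U$ is a connected analytic domain, then $\M(U)$ is a field. If $A$ is a connected affinoid domain, then $\cO(A)$ is complete for the supremum norm $\|\cdot\|_A$, and $\M(A)=\operatorname{Frac}\cO(A)$. A non-zero element of $\cO(A)$ has finitely many zeros, all rigid.
\item[(C4)] If $x$ is rigid, $\cO_x$ is a Henselian discrete valuation ring, and $\M_x$ carries the corresponding valuation. Otherwise $\M_x=\cO_x$ is a Henselian valued field with completion $\cH(x)$ \cite[Remark 3.14, Corollary 3.17]{Meh}. In both cases smooth morphisms induce open maps on $\M_x$-points, and $Y(\M_x)$ is dense in $Y(\hM_x)$ for $Y$ smooth \cite[Section 3]{GGM}.
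\item[(C5)] The curve $C$ has a rigid point. Otherwise $\cO(A)$ would be a field for every connected affinoid domain $A$, and $A$ would be a point by the Nullstellensatz \cite[Th\'eor\`eme 2.7]{Duc07}.
\end{enumerate}

Let $X$ be an $F$-variety. For an analytic domain $U$, we write $X(\M(U))$ for the product of the sets $X(\M(U'))$ over the connected components $U'$ of $U$. We call its elements \emph{sections} of $X$ over $U$. Sections over open sets form a sheaf. Indeed, a section over a connected open set is a point $\xi\in X$ together with an $F$-embedding of the residue field of $\xi$ in $\M(U)$, and $\M$ is a sheaf.

For an affinoid domain $A$, let $\cO^\circ(A)$ be the unit ball of $\cO(A)$.

\begin{lm}\label{topology}
Let $A$ be a connected affinoid domain. The sets $\delta\cO^\circ(A)$, for $0\neq\delta\in\cO(A)$, form a basis of neighborhoods of $0$ for a Hausdorff field topology on $\M(A)$. The maps $\M(A)\to\hM_x$, for $x\in A$, and $\M(A)\to\M(A')$, for $A'\subseteq A$ a connected affinoid domain, are continuous.
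\end{lm}

\begin{proof}
The ring $\cO^\circ(A)$ has fraction field $\M(A)$, the elements of $1+\pi\cO^\circ(A)$ are units in it, and $\bigcap_n\pi^n\cO^\circ(A)=0$. This gives the first assertion. For continuity at a non-rigid point $x$, take $\delta=\pi^n$. For rigid $x$, take for $\delta$ the powers of a non-zero function vanishing at $x$. One exists because $\cO(A)$ is not finite over $k$.

Let $0\neq\delta'\in\cO(A')$, and choose $0\ne g\in\cO(A)$ vanishing at the finitely many zeros of $\delta'$. Then $g$ is nilpotent modulo $\delta'$. Hence $\delta=(\pi^mg)^n$ lies in $\delta'\cO^\circ(A')$ for suitable $m$ and $n$, and $\delta\cO^\circ(A)$ maps into $\delta'\cO^\circ(A')$.
\end{proof}

We give $X(\M(A))$ the induced topology, and the product topology if $A$ is disconnected. The next lemma is a form of Eisenstein's theorem on algebraic power series.

\begin{lm}\label{eisenstein}
Let $A$ be a connected affinoid domain. Let $Y$ be an affine $\M(A)$-variety, $e\colon Y\to\Aff^n$ an \'etale morphism, and $y\in Y(\M(A))$. Let $h_1,\dots,h_r$ generate the algebra of $Y$, and write their Taylor expansions at $y$ as
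\[
h_j=h_j(y)+\sum_{\alpha\neq0}a_{j\alpha}\,(e-e(y))^\alpha .
\]
There is a non-zero $\delta\in\cO(A)$ with $a_{j\alpha}\delta^{|\alpha|}\in\pi^{|\alpha|}\cO^\circ(A)$ for all $j$ and $\alpha\ne0$.

For an affinoid domain $W\subseteq A$ and $u\in\delta\cO^\circ(W)^n$, substituting $u$ for $e-e(y)$ defines a point $y\oplus u\in Y(\M(W))$ with $e(y\oplus u)=e(y)+u$. If $\eta\in\cO^\circ(W)$ and $u\in\eta\delta\cO^\circ(W)^n$, then
\begin{equation}\label{estimate}
h_j(y\oplus u)-h_j(y)\in\eta\,\cO^\circ(W)\quad\text{for all } j.
\end{equation}
\end{lm}

\begin{proof}
Set $T=e-e(y)$ and $Z_j=h_j-h_j(y)$. As $e$ is \'etale, these functions satisfy a polynomial system $Z=P(T,Z)$ in which every monomial $T^\alpha Z^\beta$ of $P$ has $|\alpha|\geqslant1$ or $|\beta|\geqslant2$. Let $c\in\cO^\circ(A)$ be a common denominator of the coefficients of $P$ over $\cO^\circ(A)$. Put $T=c^2T'$ and $Z=cZ'$. The system becomes $Z'=c^{-1}P(c^2T',cZ')$, which has coefficients in $\cO^\circ(A)$. Solving it degree by degree gives $Z_j'\in\cO^\circ(A)[[T']]$. So $\delta=\pi c^2$ has the first property.

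The Taylor expansion is therefore a ring homomorphism from the algebra of $Y$ to $\M(A)\otimes_{\cO(A)}\cO(A)\{T/\delta\}$. Composing it with the substitution $T/\delta\mapsto u/\delta$ defines $y\oplus u$. The remaining assertions can be read off the series.
\end{proof}

The construction commutes with restriction to smaller affinoid domains. For disconnected $A$ we apply it on each component.

\begin{defn}
An affinoid domain $P\subseteq C$ is \emph{simple} if each $z\in\partial P$ has an affinoid neighborhood $N$ with a function $f\in\cO(N)$ such that $P\cap N=\{|f|\leqslant1\}$.
\end{defn}

\begin{lm}\label{simple}
Let $U\neq C$ be open. Every compact set $K\subseteq U$ has a simple affinoid neighborhood in $U$.
\end{lm}

\begin{proof}
For $x\in K$, choose an affinoid neighborhood $V_x\subseteq U$. Choose finitely many inequalities $|f|<r$ or $|f|>r$, with $f\in\cO(V_x)$ and $r>0$, which hold at $x$ and whose weak versions define a subset of $\Int V_x$. Keep finitely many $x$ such that the open sets defined by the strict inequalities cover $K$. By compactness they still cover $K$ if each inequality is made slightly stronger. So each radius $r$ may be chosen freely in some interval.

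Each weak inequality defines an affinoid domain in its $V_x$, with finite boundary by (C2). Choose the radii one after another in the dense group $\sqrt{|k^\times|}$, so that $|f|\neq r$ at all boundary points of the domains defined earlier. Let $L_x\subseteq\Int V_x$ be defined by all the weak inequalities attached to $x$, and put $P=\bigcup_xL_x$.

Let $z\in\partial P$. Whenever $z\in L_x$, the point $z$ lies on the boundary of the domain defined by one of the inequalities attached to $x$, and equality then holds at $z$. By the choice of the radii, this happens for only one pair consisting of an $x$ with $z\in L_x$ and an inequality attached to it. So $P$ is defined near $z$ by that inequality alone. Since $|f(z)|=r\in\sqrt{|k^\times|}$, the inequality can be rewritten near $z$ as $|cf^m|\leqslant1$, with $c\in k^\times$ and $m\in\mathbb{Z}$.
\end{proof}

\section{Patching Two Sections}

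The following notion takes the place of the group action.

\begin{defn}
Let $X$ be a smooth variety over a field $E$, and let $a,b\in X(E)$. A \emph{link} from $a$ to $b$ consists of an $E$-variety $V$, a point $o\in V(E)$, and a morphism $\Gamma$ to $X$ from an open neighborhood of $V\times\{0,\infty\}$ in $V\times\PP^1$, such that
\[
\ev=\bigl(\Gamma(\cdot,0),\Gamma(\cdot,\infty)\bigr)\colon V\to X\times X
\]
is smooth and $\ev(o)=(a,b)$. If a link exists, we say that $a$ and $b$ are \emph{linked}.
\end{defn}

Replacing $V$ by a slice through $o$, we may take $V$ affine and $\ev$ \'etale. Being linked is an open condition in two ways.

\begin{enumerate}
\item[(L1)] Linked pairs form an open subset of $X(\M_z)^2$. Indeed, $\ev(V(\M_z))$ consists of linked pairs and is open by (C4).
\item[(L2)] Given two sections over an open set, the points $z$ such that they are linked over $\M_z$ form an open set. Indeed, a link over $\M_z$ is defined over $\M(N)$ for some connected affinoid neighborhood $N$ of $z$.
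\end{enumerate}

In this section and the next, $X$ is a smooth irreducible quasi-projective $F$-variety of dimension $d$.

\begin{prop}\label{two}
Let $A,B\neq C$ be affinoid domains, and let $s,s'$ be sections of $X$ over open sets $U\supseteq A$ and $U'\supseteq B$. Suppose that $s$ and $s'$ are linked over $\M_z$ for all $z\in\partial A\cap B$. Let $B_0\subseteq B\setminus A$ be an affinoid domain. Let $\cN\subseteq X(\M(A))$ and $\cN'\subseteq X(\M(B_0))$ be neighborhoods of $s|_A$ and $s'|_{B_0}$.

Then there is a section $\sigma$ over an open neighborhood of $A\cup B$ with $\sigma|_A\in\cN$ and $\sigma|_{B_0}\in\cN'$.
\end{prop}

\begin{proof}
We may assume that $U$ and $U'$ are different from $C$ and have finitely many components. The sections then have finitely many image points in $X$. Since $X$ is quasi-projective and $F$ is infinite, these lie in an affine open set $X_0$ admitting an \'etale morphism $e\colon X_0\to\Aff^d$, namely a general linear projection.

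\medskip
\emph{Step 1: choice of neighborhoods.} Let $O\subseteq U\cap U'$ be the open set where $s$ and $s'$ are linked. The compact set $B_0\cup(B\setminus(O\cup\Int A))$ does not meet $A$. By Lemma \ref{simple}, $A$ has a simple neighborhood $P\subseteq U$ that avoids it. The finite set $Z=\partial P\cap B$ then lies in $O$. Choose affinoid neighborhoods $A_1\subseteq U$ of $P$ and $B_1\subseteq U'$ of $B$, with $\partial P\cap B_1=Z$.

Apply Lemma \ref{eisenstein} to $(X_0,e)$, at $s$ over $A_1$ and at $s'$ over $B_1$. This gives non-zero-divisors $\delta\in\cO(A_1)$ and $\delta'\in\cO(B_1)$. By \eqref{estimate} and Lemma \ref{topology}, we may replace them by multiples so that
\begin{equation}\label{close}
s\oplus\delta u\in\cN\ \text{ for } u\in\cO^\circ(A)^d,\qquad s'\oplus\delta'u'\in\cN'\ \text{ for } u'\in\cO^\circ(B_0)^d .
\end{equation}

Let $z\in Z$. Choose a connected affinoid neighborhood $N_z\subseteq A_1\cap B_1$ of $z$ and a link $(V,o,\Gamma)$ from $s$ to $s'$ over $\M(N_z)$. We take $V$ affine, and $\ev$ \'etale with values in $X_0\times X_0$. Let $(v,v')$ be the \'etale coordinates $(e\times e)\circ\ev-(e(s),e(s'))$ on $V$, and $t$ the coordinate on $\PP^1$. The Taylor expansions of $e\circ\Gamma$ at $(o,0)$ and $(o,\infty)$ have the form
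\begin{equation}\label{expansion}
e(s)+v+t\,R(v,v',t)\qquad\text{and}\qquad e(s')+v'+t^{-1}R'(v,v',t^{-1}).
\end{equation}
Apply Lemma \ref{eisenstein} three times: to $V$ at $o$, and to affine neighborhoods of $(o,0)$ and $(o,\infty)$ that $\Gamma$ maps into $X_0$, with coordinates $(v,v',t)$ and $(v,v',t^{-1})$. In the last two cases, include among the generators those chosen for $V$ and the components of $e\circ\Gamma$.

As $z$ is not rigid, non-zero functions do not vanish at $z$. So we can shrink the $N_z$ until the following hold:
\begin{itemize}
\item the $N_z$ are pairwise disjoint and do not meet $B_0$;
\item $\delta$, $\delta'$ and the three functions just given by Lemma \ref{eisenstein} are invertible on $N_z$;
\item on $N=\bigcup_zN_z$ there is $f\in\cO(N)$ with $P\cap N=\{|f|\leqslant1\}$.
\end{itemize}
The series $R$ and $R'$ now have coefficients in $\cO(N)$. There is $\rho\in(0,1]$ such that they converge on the closed polydisc of radius $\rho$, and such that the operations $\oplus$ at $o$, $(o,0)$ and $(o,\infty)$ are defined for all arguments of norm at most $\rho$. From now on, $V$, $o$ and $\Gamma$ are understood componentwise on $N$.

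The set $B_1\setminus(\Int P\cup\Int N)$ is compact and contains $B_0$. It does not meet $P$, because $\partial P\cap B_1=Z$. Let $Q\subseteq B_1\setminus P$ be an affinoid neighborhood of this set in $B_1$. Then $A\subseteq\Int P$ and $B_0\subseteq\Int Q$, and the interiors of $P$, $N$, $Q$ cover $A\cup B$. We have $P\cap Q=\emptyset$. Put $W=P\cap N$ and $W'=Q\cap N$.

\medskip
\emph{Step 2: cutoff functions.} We have $|f|\leqslant1$ on $W$ and $|f|>1$ on the compact set $W'$. Choose $m$ with $|\pi f^m|>1$ on $W'$, and set $t_n=(\pi f^m)^n\in\cO(N)$. Then
\[
\|t_n\|_W\to0\qquad\text{and}\qquad\|t_n^{-1}\|_{W'}\to0 .
\]

\emph{Step 3: removing the error.} Consider the Banach spaces
\[
\mathbf{E}=\cO(P)^d\oplus\cO(N)^d\oplus\cO(Q)^d\oplus\cO(N)^d,\qquad\mathbf{E}'=\cO(W)^d\oplus\cO(W')^d,
\]
and the bounded linear map $\Lambda(u,v,u',v')=(\delta u-v,\ \delta'u'-v')$ between them. The domains $P\cup N\subseteq A_1$ and $Q\cup N\subseteq B_1$ are affinoid by (C2), and $\delta,\delta'$ are invertible on $N$. So $\Lambda$ is surjective by Tate's acyclicity theorem. By the open mapping theorem there is $c>0$ such that each $g\in\mathbf{E}'$ has a preimage of norm at most $c\|g\|$.

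On the ball of radius $\rho$ in $\mathbf{E}$, define for large $n$
\[
\Phi_n(u,v,u',v')=\bigl(t_nR(v,v',t_n),\ t_n^{-1}R'(v,v',t_n^{-1})\bigr)\in\mathbf{E}' .
\]
By Step 2, the supremum and the Lipschitz constant of $\Phi_n$ are bounded by numbers $\varepsilon_n\to0$. Suppose $c\varepsilon_n<\rho$. Put $\xi_0=0$, and choose $\xi_1$ with $\Lambda\xi_1=\Phi_n(0)$ and $\|\xi_1\|\leqslant c\varepsilon_n$. Then choose $\xi_{j+1}$ inductively, with
\[
\Lambda(\xi_{j+1}-\xi_j)=\Phi_n(\xi_j)-\Phi_n(\xi_{j-1}),\qquad\|\xi_{j+1}-\xi_j\|\leqslant c\varepsilon_n\|\xi_j-\xi_{j-1}\| .
\]
The $\xi_j$ converge to an element $\xi=(u,v,u',v')$, depending on $n$, such that
\begin{equation}\label{solution}
\Lambda\xi=\Phi_n(\xi),\qquad\|\xi\|\leqslant c\varepsilon_n .
\end{equation}

\emph{Step 4: gluing.} Define sections over $P$, $N$ and $Q$ by
\[
\sigma_P=s\oplus\delta u,\qquad\sigma_N=\Gamma\bigl(o\oplus(v,v'),t_n\bigr),\qquad\sigma_Q=s'\oplus\delta'u' .
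\]
The point $(o\oplus(v,v'),t_n)$ restricts to $(o,0)\oplus(v,v',t_n)$ on $W$, and to $(o,\infty)\oplus(v,v',t_n^{-1})$ on $W'$. Each $N_z$ is connected and meets $W$, so this point lies in the domain of $\Gamma$, and $\sigma_N$ is well defined.

By \eqref{expansion} and \eqref{solution}, we have $e(\sigma_P)=e(\sigma_N)$ on $W$. Pick a non-rigid point $w$ in each of the finitely many components of $W$. By \eqref{estimate}, both $\sigma_P$ and $\sigma_N$ tend to $s$ in $X_0(\cH(w))$ as $n\to\infty$. The \'etale map $e$ is injective near $s$, so they are equal in $X(\cH(w))$ for large $n$. The meromorphic functions on the component of $w$ embed in $\cH(w)$. Hence $\sigma_P=\sigma_N$ on $W$. In the same way, $\sigma_Q=\sigma_N$ on $W'$ for large $n$.

The three sections therefore glue over $\Int P\cup\Int N\cup\Int Q$. The result has the required properties by \eqref{close}.
\end{proof}

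\section{Patching over an Arbitrary Curve}

\begin{thm}\label{patching}
Let $(U_i)$ be an open cover of $C$, and let $s_i\in X(\M(U_i))$. Suppose that $s_i$ and $s_j$ are linked over $\M_z$ for all $i,j$, equal or not, and all non-rigid $z\in U_i\cap U_j$. Then $X(F)\neq\emptyset$.

More precisely, let $(D_\alpha)$ be a locally finite family of pairwise disjoint connected affinoid domains different from $C$, with $D_\alpha\subseteq U_{i(\alpha)}$. Let $\cN_\alpha$ be an open neighborhood of $s_{i(\alpha)}$ in $X(\M(D_\alpha))$. Then there is $\sigma\in X(F)$ with $\sigma|_{D_\alpha}\in\cN_\alpha$ for all $\alpha$.
\end{thm}

\begin{proof}
By (C1) there are countably many $D_\alpha$. Give each $D_\alpha$ an affinoid neighborhood in $U_{i(\alpha)}$ that misses the others. The complement of the interiors of these neighborhoods is closed. Cover it by the interiors of countably many affinoid domains, each lying in some $U_i$ and missing every $D_\alpha$. We may take all these domains different from $C$.

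List them as $L_1,L_2,\dots$. Let $a_n$ be the section $s_i$ attached to $L_n$; for the neighborhood of $D_\alpha$ this is $s_{i(\alpha)}$. Put $A_n=L_1\cup\dots\cup L_n$. For $z\in C$, let $m(z)$ be the least $m$ with $z\in\Int L_m$. Note that $m(z)>n$ if $z\in\partial A_n$.

We construct sections $\sigma_n$ over open neighborhoods of $A_n$, stopping if $A_n=C$. They will satisfy:
\begin{enumerate}
\item if $z\in\partial A_n\cap L_m$ and $n<m\leqslant m(z)$, then $\sigma_n$ and $a_m$ are linked over $\M_z$;
\item if $L_n$ is the neighborhood of $D_\alpha$, then $\sigma_n|_{D_\alpha}\in\cN_\alpha$.
\end{enumerate}
Once $\sigma_n$ is constructed, we \emph{mark} the components of $A_n$ (if $A_n\ne C$), and also $D_\alpha$ in case (2). For each marked domain $D$ we fix an affine open set $X_D\subseteq X$ containing $\sigma_n|_D$, a closed embedding $X_D\subseteq\Aff^r$, and a non-zero $\delta_D\in\cO(D)$. For $D=D_\alpha$, we choose $\delta_D$ so that every point of $X_D(\M(D))$ in $\sigma_n+\delta_D\cO^\circ(D)^r$ lies in $\cN_\alpha$. We also require:
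\begin{enumerate}
\item[(3)] for each marking of a domain $D$ made at a stage $\leqslant n$,
\[
\sigma_{n+1}|_D\in X_D(\M(D))\qquad\text{and}\qquad\sigma_{n+1}-\sigma_n\in\pi^n\delta_D\cO^\circ(D)^r .
\]
\end{enumerate}

Take $\sigma_1=a_1$. Suppose that $\sigma_n$ is constructed and $A_n\neq C$. By (1), Proposition \ref{two} applies to $A=A_n$, $B=L_{n+1}$, $s=\sigma_n$ and $s'=a_{n+1}$. Take for $B_0\subseteq L_{n+1}\setminus A_n$ an affinoid domain containing the finite set $\partial L_{n+1}\setminus A_n$, and containing $D_\alpha$ if $L_{n+1}$ is its neighborhood. We have
\[
\partial A_{n+1}\subseteq\partial A_n\cup(\partial L_{n+1}\setminus A_n).
\]
Condition (1) for $n+1$ involves finitely many pairs $(z,m)$. It is satisfied by $\sigma_n$ at the points of the first set, by induction. It is satisfied by $a_{n+1}$ at the points of the second, by hypothesis. By (L1) and Lemma \ref{topology}, it is satisfied by every section near $A_{n+1}$ that is close enough to $\sigma_n$ on $A_n$ and to $a_{n+1}$ on $B_0$. The same holds for (2) and for the finitely many conditions (3). So Proposition \ref{two} provides $\sigma_{n+1}$.

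If $A_n=C$ for some $n$, then every $D_\alpha$ has been marked, and $\sigma=\sigma_n$ works. Otherwise, let $D$ be a domain marked at stage $n$. By (3), the differences $\sigma_m-\sigma_n$ converge in $\delta_D\cO^\circ(D)^r$ as $m\to\infty$. Let $\tau_D\in\M(D)^r$ be the sum of $\sigma_n$ and this limit. For non-rigid $w\in D$ we have $\sigma_m\to\tau_D$ in $\cH(w)^r$. Hence $\tau_D\in X_D(\M(D))$, and $\tau_D$ is the limit of $(\sigma_m)$ in the Hausdorff space $X(\cH(w))$.

It follows that $\tau_{D'}|_D=\tau_D$ whenever $D\subseteq D'$ are marked. Two components of the sets $A_n$ are nested or disjoint, and their interiors cover $C$. So the $\tau_D$ glue to a point $\sigma\in X(F)$. It satisfies $\sigma|_{D_\alpha}=\tau_{D_\alpha}\in\cN_\alpha$.
\end{proof}

\begin{cor}\label{approx}
Suppose that $X(\hM_x)\neq\emptyset$ for all $x\in C$, and that any two points of $X(\M_z)$ are linked for all non-rigid $z$. Then $X(F)$ is non-empty. It meets $\prod_{x\in S}\cN_x$ for every closed discrete set $S\subseteq C$ and all non-empty open sets $\cN_x\subseteq X(\hM_x)$. In particular, $F$ is dense in each $\hM_x$.
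\end{cor}

\begin{proof}
By (C4), choose $s_x\in X(\M_x)$ for every $x\in C$, with $s_x\in\cN_x$ if $x\in S$. Each $s_x$ is a section over an open neighborhood $U_x$ of $x$. By (C1), the points $x\in S$ have connected affinoid neighborhoods $D_x\subseteq U_x$, different from $C$, that form a disjoint locally finite family. Apply Theorem \ref{patching} and Lemma \ref{topology}.

For the last assertion take $X=\Aff^1$. Any two points of an affine space are linked, by $\Gamma(v,v',t)=(v+tv')/(1+t)$.
\end{proof}

Without links, points over all affinoid domains need not give a point over $F$.

\begin{ex}\label{example}
Suppose $\operatorname{char}k\neq2$, and let $C=\Aff^{1,\mathrm{an}}$ with coordinate $T$. Let $X$ be the smooth curve $Ty^2=x^3-x$, $y\neq0$. The function $y$ is \'etale at the point $(0,0)$ of $Ty^2=x^3-x$. So Lemma \ref{eisenstein} gives a section of $X$ over every affinoid domain.

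A point $(x,y)\in X(F)$ would give an analytic map $S\mapsto(x(S^2),Sy(S^2))$ from the affine line to an elliptic curve. Such a map is constant \cite[Theorem 4.5.1]{Ber}. The odd function $Sy(S^2)$ would then be zero. Hence $X(F)=\emptyset$.
\end{ex}

\section{Local-Global Principles}

We first show that smoothness comes for free in the homogeneous case.

\begin{lm}\label{smooth}
Let a connected linear algebraic $F$-group $G$ act strongly transitively on a reduced $F$-variety $X$. Suppose that $X(\hM_x)\neq\emptyset$ for some rigid point $x$. Then $X$ is smooth, geometrically irreducible and quasi-projective. For every field extension $E/F$ and every $a\in X(E)$, the orbit map $G_E\to X_E$ of $a$ is smooth.
\end{lm}

\begin{proof}
We claim that $\hM_x/F$ is separable. We may assume $\operatorname{char}k=p>0$. For connected affinoid domains $A\subseteq A'$, the extension $\M(A)/\M(A')$ is separable \cite[Th\'eor\`eme 3.3]{Duc09}. Let $f_1,\dots,f_r\in F$ be linearly independent over $F^p$, and put
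\[
\mathrm{Rel}(A)=\Bigl\{g\in\M(A)^r:\ \sum_if_ig_i^p=0\Bigr\}.
\]
By separability, $\mathrm{Rel}(A)=\mathrm{Rel}(A')\otimes_{\M(A')}\M(A)$. So the reduced echelon bases of these vector spaces are compatible with restriction. As $C$ is connected, they glue to elements of $F^r$. Hence $\mathrm{Rel}(A)=0$ for a connected affinoid neighborhood $A$ of $x$, which shows that $\M(A)/F$ is separable. The extension $\hM_x/\M(A)$ is separable because $\cO(A)$ is excellent \cite{Duc09}. This proves the claim.

Thus $X$ stays reduced over $\hM_x$. Over this field it is the image of the smooth connected group $G$ under an orbit map, so it is geometrically reduced and geometrically irreducible. Being a homogeneous space, it is smooth and quasi-projective.

Finally, the generic point of $X_E$ lies in the $G(E(X))$-orbit of $a$. So the orbit map has a rational section. Its differential is then surjective at some point, hence everywhere.
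\end{proof}

For a field $E\supseteq F$, let $RG(E)$ be the group of \emph{$R$-trivial} elements of $G(E)$. These are the values $\gamma(\infty)$, where $\gamma\colon\PP^1_E\dashrightarrow G_E$ is defined at $0$ and $\infty$ and $\gamma(0)=1$.

We call $G$ \emph{separably unirational} if there is a dominant separable rational map $\varphi\colon\Aff^n_F\dashrightarrow G$. This holds for all connected linear groups in characteristic zero \cite[18.2]{Bor}. It also holds for all connected reductive groups. Indeed, such a group is birational to the universal torus over its variety of maximal tori, which is rational \cite[XIV, 6.1]{SGA3}, and every torus is the quotient of a quasi-trivial torus by a subtorus.

A variety is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space. A \emph{twisted flag variety} of a reductive group is its variety of parabolic subgroups of a given type.

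\begin{lm}\label{links}
Let $E/F$ be a field extension, $X$ a smooth $F$-variety, and $a,b\in X(E)$. Then $a$ and $b$ are linked in each of the following cases.
\begin{enumerate}
\item A separably unirational connected linear group $G$ acts on $X$ with smooth orbit maps, and $b\in RG(E)\,a$.
\item A retract rational connected linear group $G$ acts on $X$ with smooth orbit maps, and $b\in G(E)\,a$.
\item $X$ is a twisted flag variety of a connected reductive group $G$.
\item $X$ is projective and separably rationally connected, $E=\M_z$, and $a$ and $b$ are $R$-equivalent.
\end{enumerate}
\end{lm}

\begin{proof}
(1) As $F$ is infinite, we may translate $\varphi$ so that it is smooth at $0$ and $\varphi(0)=1$. Write $b=\gamma(\infty)a$ with $\gamma(0)=1$, and put
\[
\Gamma(v,v',t)=\varphi\Bigl(\frac{v+tv'}{1+t}\Bigr)\,\gamma(t)\,a .
\]
Then $\ev(v,v')=(\varphi(v)a,\varphi(v')b)$, which is smooth near $(0,0)$.

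(2) Let $G_0\subseteq G$ be dense open and $\Omega\subseteq\Aff^n$ open, with morphisms $i\colon G_0\to\Omega$ and $r\colon\Omega\to G_0$ such that $r\circ i=\mathrm{id}$. The map $r$ is smooth along $i(G_0)$. So $G$ is separably unirational, and $G(E)$ is Zariski dense. Given $g\in G(E)$, choose $h\in G_0(E)$ with $gh\in G_0(E)$. The curve
\[
\gamma(t)=r\Bigl(\frac{i(h)+t\,i(gh)}{1+t}\Bigr)h^{-1}
\]
shows that $g\in RG(E)$. Now apply (1).

(3) Since $X(E)\ne\emptyset$, the variety $X_E$ has an open Bruhat cell isomorphic to an affine space. The group $G(E)$ is Zariski dense \cite[18.3]{Bor}, so some $G(E)$-translate of the cell contains both $a$ and $b$. Any two points of an affine space are linked.

(4) Koll\'ar \cite[Theorem 23]{Kol} proves the following. Let $Y$ be a smooth projective separably rationally connected variety of dimension at least $3$ over a large field. Then two $R$-equivalent rational points of $Y$ lie on a smooth rational curve along which the tangent bundle of $Y$ is ample.

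The Henselian field $\M_z$ is large. Apply this to $Y=X\times\PP^3$ and to two distinct rational points above $a$ and $b$. We obtain $g\colon\PP^1\to X_E$ with $g(0)=a$, $g(\infty)=b$ and $g^*T_X$ ample. Then $H^1(\PP^1,g^*T_X(-2))=0$. So evaluation at $0$ and $\infty$ is a morphism $\operatorname{Hom}(\PP^1,X_E)\to X_E\times X_E$ that is smooth at $g$. Take for $V$ a neighborhood of $g$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an $F$-variety. Suppose that a retract rational connected linear algebraic $F$-group acts strongly transitively on $X$, or that $X$ is a twisted flag variety of a connected reductive $F$-group. The following are equivalent:
\begin{enumerate}
\item $X(F)\neq\emptyset$;
\item $X(\M_x)\neq\emptyset$ for all $x\in C$;
\item $X(\hM_x)\neq\emptyset$ for all $x\in C$.
\end{enumerate}
If they hold, then $X(F)$ meets $\prod_{x\in S}\cN_x$ for every closed discrete set $S\subseteq C$ and all non-empty open sets $\cN_x\subseteq X(\hM_x)$.
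\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). In the first case, replace $X$ by $X_{\mathrm{red}}$, to which the action restricts. By (C5) and Lemma \ref{smooth}, $X$ is smooth, irreducible and quasi-projective, with smooth orbit maps. In the second case $X$ is smooth, irreducible and projective. By Lemma \ref{links}(2) or (3), any two points of $X(\M_z)$ are linked. Corollary \ref{approx} gives (1) and the last assertion.
\end{proof}

\begin{thm}\label{criterion}
Let $X$ be an $F$-variety.
\begin{enumerate}
\item Suppose that a separably unirational connected linear algebraic $F$-group $G$ acts strongly transitively on $X$. Then $X(F)\neq\emptyset$ if and only if there are an open cover $(U_i)$ of $C$ and sections $s_i\in X(\M(U_i))$ such that $s_j\in RG(\M_z)\,s_i$ for all non-rigid $z\in U_i\cap U_j$.
\item Suppose that $X$ is smooth, projective and separably rationally connected. Then $X(F)\neq\emptyset$ if and only if there are an open cover $(U_i)$ of $C$ and sections $s_i\in X(\M(U_i))$ such that $s_i$ and $s_j$ are $R$-equivalent in $X(\M_z)$ for all non-rigid $z\in U_i\cap U_j$.
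\end{enumerate}
\end{thm}

\begin{proof}
For necessity, take the cover with one element. For sufficiency, apply Theorem \ref{patching}. In case (1), its hypotheses hold for $X_{\mathrm{red}}$ by Lemmas \ref{smooth} and \ref{links}(1). In case (2), they hold by Lemma \ref{links}(4).
\end{proof}

\section{Applications}

\begin{cor}\label{forms}
\begin{enumerate}
\item Suppose $\operatorname{char}k\neq2$. A quadratic form over $F$ of dimension different from $2$ is isotropic if and only if it is isotropic over $\hM_x$ for all $x\in C$.
\item The index of a central simple $F$-algebra is the least common multiple of its indices over the fields $\hM_x$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The statement is clear for degenerate forms and in dimension at most $1$. In the other cases the projective quadric is a twisted flag variety, and Theorem \ref{main} applies.

(2) Let $m$ be this least common multiple; it divides the index. The generalized Severi--Brauer variety of right ideals of reduced dimension $m$ is a twisted flag variety. It has a point over a field exactly when the index over that field divides $m$. By Theorem \ref{main}, it has an $F$-point.
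\end{proof}

The local fields are controlled by algebraic function fields.

\begin{lm}\label{local}
For $x\in C$, the field $\hM_x$ is isomorphic to a finite purely inseparable extension of $\widehat E$, where $E$ is a function field in one variable over $k$ and $\widehat E$ is its completion at a non-trivial valuation of rank one.
\end{lm}

\begin{proof}
If $x$ is rigid, then $\hM_x\cong l((T))$ with $l=\cH(x)$, and we take $E=l(T)$. Suppose that $x$ is not rigid. By \cite[Corollaire 4.7]{Duc07}, there is a morphism $f$ from a neighborhood of $x$ to $\Aff^{1,\mathrm{an}}$ whose fiber has dimension zero at $x$. Then $\cH(x)$ is finite over $\cH(f(x))$. So $f(x)$ is not rigid, and $\cH(f(x))$ is a completion of $k(T)$. By Krasner's lemma, its separable closure in $\cH(x)$ is the completion of a finite extension of $k(T)$.
\end{proof}

\begin{cor}\label{uinv}
Suppose $\operatorname{char}k\neq2$. If $u(E)\leqslant n$ for all function fields in one variable $E/k$, then $u(\M(C))\leqslant n$.
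\end{cor}

\begin{proof}
We have $n\geqslant u(k(T))\geqslant2$. Let $q$ be a non-degenerate diagonal form over $F$ of dimension greater than $n$. Let $x\in C$, and let $E$ be as in Lemma \ref{local}. Every element of $\hM_x^\times$ has an odd power in $\widehat E$, and the squares are open in $\widehat E^\times$. So every square class of $\hM_x$ meets $E$. Over $\hM_x$, the form $q$ is thus isometric to a form defined over $E$, and hence is isotropic. Conclude by Corollary \ref{forms}(1).
\end{proof}

In this way the bounds of \cite[Section 6]{Meh}, and their sharpening in \cite{BDM} for non-real fields, extend to all connected normal curves.

\begin{cor}\label{padic}
\begin{enumerate}
\item Let $k$ be a finite extension of $\mathbb{Q}_p$. Then $u(\M(C))=8$, and the index of every central simple $\M(C)$-algebra divides the square of its period.
\item Let $k$ be algebraically closed. Then $\operatorname{Br}(\M(C))=0$.
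\end{enumerate}
\end{cor}

\begin{proof}
(1) Function fields in one variable over $k$ have $u$-invariant $8$, by \cite{PS10} for odd $p$ and by \cite{Leep,PS14} in general. So $u(F)\leqslant8$ by Corollary \ref{uinv}. Let $x$ be a rigid point. The field $\hM_x\cong l((T))$, with $l$ a $p$-adic field, carries an anisotropic diagonal form of dimension $8$. By Corollary \ref{approx}, its coefficients may be taken in $F$. Hence $u(F)=8$.

Over function fields in one variable over $k$, the index divides the square of the period. This is due to Saltman \cite{Sal} for periods prime to $p$, and to Parimala and Suresh \cite{PS14} for powers of $p$. Let $\beta\in\operatorname{Br}(F)$ have period $n$, and let $x\in C$. Write $\hM_x\cong\widehat E$ as in Lemma \ref{local}. The Brauer group of $\widehat E$ equals that of the Henselization of $E$ \cite[\S3.5]{GGM}. So the image of $\beta$ in it comes from a class killed by $n$ over a finite extension of $E$. Its index therefore divides $n^2$. Conclude by Corollary \ref{forms}(2).

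(2) By Tsen's theorem and the same comparison, $\operatorname{Br}(\widehat E)=0$. The map on Brauer groups induced by a purely inseparable extension is surjective, so $\operatorname{Br}(\hM_x)=0$ for all $x$. Conclude by Corollary \ref{forms}(2).
\end{proof}

\end{document}
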